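\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ev}{ev}
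\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title[The exact depth of homological blocks]{The exact depth of homological blocks\\ for all simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\widehat Z^{\g}$ be the homological block attached to a simple Lie algebra $\g$ and a positive definite unimodular plumbing tree with $r$ nodes. We prove that $\widehat Z^{\g}$ has quantum set $\Q$, and we determine its depth as a quantum modular form in every case. The depth is exactly $r\cdot\rk\g$ for all manifolds except the Poincar\'e sphere. There it is given by an explicit formula, which equals $N-\lceil N/6\rceil$ for $\mathfrak{sl}_N$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Zagier's \emph{quantum modular forms} \cite{Za} are functions on $\Q$ whose failure to be modular is real-analytic. Bringmann, Kaszian, and Milas \cite{BKM1,BKM2} iterated this notion: a form has \emph{depth} at most $N$ if its failure to be modular is a combination, with real-analytic coefficients, of forms of depth at most $N-1$. A main source of examples is the family of \emph{homological blocks} of plumbed $3$-manifolds. These were introduced for $\mathfrak{sl}_2$ by Gukov, Pei, Putrov, and Vafa \cite{GPPV}, and for other Lie algebras by Park \cite{Pa}.

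To define them, let $\g$ be a complex simple Lie algebra with root system $\Phi$, Weyl group $W$, Weyl vector $\rho$, root lattice $Q$, and weight lattice $P$. The real span $\h$ of $\Phi$ carries the invariant inner product for which short roots have $(\alpha,\alpha)=2$. With $e(t):=e^{2\pi it}$ and $q:=e(\tau)$, $\tau\in\mathbb H$, put
\[
\mathfrak s(t):=e\left(\tfrac t2\right)-e\left(-\tfrac t2\right),\qquad
\Delta(x):=\prod_{\alpha\in\Phi^+}\mathfrak s((\alpha,x))=\sum_{w\in W}\sgn(w)e((w\rho,x)).
\]
Consider a tree with vertex set $V$ and a positive definite integral matrix $M$ whose off-diagonal entries are $-1$ for adjacent vertices and $0$ otherwise. Let $c(\ell)$ be the coefficient of $e(\sum_v(\ell_v,x_v))$ in
\[
F_M(x):=\prod_{v\in V}\Delta(x_v)^{2-\deg v},
\]
where each factor is replaced by the average of its expansions in the $|W|$ Weyl chambers. Put $\delta_v:=(2-\deg v)\rho$. For $a\in(\delta+Q^V)/MQ^V$, the homological block is
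\begin{equation}\label{block}
\widehat Z^{\g}_a(\tau):=q^{\frac12(\operatorname{tr}M-3|V|)(\rho,\rho)}\sum_{\ell\in a+MQ^V}c(\ell)\,q^{\frac12(\ell,M^{-1}\ell)}.
\end{equation}
We write $\widehat Z^{\g}:=\sum_a\widehat Z^{\g}_a$. For unimodular $M$ this is the only block.

A \emph{node} is a vertex of degree at least three, and $r\geq1$ denotes the number of nodes. Deleting the nodes leaves a union of chains. A chain attached to only one node is a \emph{leg}, and its \emph{determinant} is the corresponding principal minor of $M$. Legs of determinant one can be blown down, so \emph{we assume throughout that all legs have determinant at least two}.

Bringmann, Mahlburg, and Milas \cite{BMM} proved that, up to a power of $q$, the series $\widehat Z^{\mathfrak{sl}_2}$ is a quantum modular form of depth two with quantum set $\Q$ for the $39$ unimodular {\tt H}-graphs on six vertices. They conjectured depth $r$ for general trees, and expected a similar statement for $\mathfrak{sl}_N$. Cheng, Coman, Passaro, and Sgroi \cite[Conjecture 1.1]{CCPS} predicted depth up to $r\cdot\rk\g$ for simply laced $\g$, and proved this for $\mathfrak{sl}_3$ and Seifert manifolds with three exceptional fibers. Radial limits at $q=e(1/k)$ were related to WRT invariants in \cite{MM,Mu1,Mu2} for $\mathfrak{sl}_2$, and were computed in \cite{MT} for Seifert homology spheres and general $\g$. For false theta functions of arbitrary rank, Bringmann, Kaszian, Milas, and Nazaroglu \cite{BKMN} constructed modular completions, and noted that these give quantum modular forms whenever the limits at rationals are finite. Murakami \cite{Mu3} obtained their transformation under $\tau\mapsto-1/\tau$ and their asymptotic expansions.

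All of these statements bound the depth from above. Here we compute it. For us, the depth of a function is the \emph{least} $N$ such that it is a combination, with real-analytic coefficients, of components of vector-valued forms of depth at most $N$ (see Definition \ref{def:depth}).

Our first result is a general criterion. Let $\cT_n$ be the span of the series
\[
q^{\beta}\sum_{\ell\in C}\varphi(\ell)q^{\ell^2/2},
\]
where $\beta\in\Q$, $C$ is a rational simplicial cone of dimension at most $n$, and $\varphi$ is a quasi-polynomial. For $f\in\cT_n$ and $\xi\in\Q$, let $[f](\xi)$ be the constant term of the asymptotic expansion of $f$ at $\xi$. It equals the radial limit whenever that exists. In \eqref{symbol} we attach an elementary \emph{symbol} to each presentation of $f$.

\begin{theorem}\label{T:general}
If $f\in\cT_n$, then $[f]$ has depth at most $n$. If $f$ has a presentation with non-zero symbol, then the depth is exactly $n$, and $[f]$ does not agree on any open interval with a function of smaller depth.
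\end{theorem}

The upper bound is in substance due to \cite{BKMN,Mu3}. We reprove it because the lower bound requires a precise form of the transformation law.

Call a node $v$ \emph{hyperbolic} if $\sum_j1/p_j<\deg v-2$, where the $p_j$ are the determinants of the legs at $v$. Our second result shows that the bound predicted in \cite{CCPS} is attained, with no condition on $\det M$.

\begin{theorem}\label{T:det}
For every simple $\g$ and every positive definite $M$, each $[\widehat Z_a^{\g}]$ has depth at most $r\cdot\rk\g$. If all nodes are hyperbolic, then $[\widehat Z^{\g}]$, and hence at least one $[\widehat Z^{\g}_a]$, has depth exactly $r\cdot\rk\g$.
\end{theorem}

The main result settles the unimodular case completely.

\begin{theorem}\label{T:main}
Let $\g$ be simple and let $M$ be positive definite and unimodular.
\begin{enumerate}
\item[\rm(a)] For every $\xi\in\Q$, the function $\widehat Z^{\g}(\xi+it)$ has an asymptotic expansion in $\C[[t]]$ as $t\to0^+$. In particular, the quantum set is $\Q$.
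\item[\rm(b)] Unless the plumbed manifold is the Poincar\'e sphere, the function $\xi\mapsto\lim_{t\to0^+}\widehat Z^{\g}(\xi+it)$ has depth exactly $r\cdot\rk\g$.
\item[\rm(c)] For the Poincar\'e sphere, its depth is exactly the following number $d(\g)$:
\[
\begin{array}{c|c|c|c|c|c}
\g&A_n&B_n,C_n\ (n\ge2)&D_n\ (n\geq4,\ n\ne7)&D_7&E_6,E_7,E_8,F_4,G_2\\\hline
d(\g)&n-\lfloor \frac n6\rfloor&n-\lfloor\frac{n-2}6\rfloor&n-\lfloor\frac{n-3}6\rfloor&6&\rk\g
\end{array}
\]
\end{enumerate}
\end{theorem}

For $\det M>1$ we make no claim about the finiteness of the limits, and we do not determine the depth of each individual block.

Section 2 collects definitions and tools. Theorem \ref{T:general} is proved in Section 3. In Section 4 we express the symbol through iterated residues and give a criterion for its non-vanishing. Section 5 applies this to plumbing trees and determines the quantum set. Section 6 treats the Poincar\'e sphere and completes the proof of Theorem \ref{T:main}.

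\section{Preliminaries}

\subsection{Higher depth quantum modular forms}
Let $\cO$ be the ring of complex-valued functions that are real-analytic outside a finite subset of $\R$. We identify functions on $\Q$ that differ at finitely many points. Let $\Gamma$ be the metaplectic cover of ${\rm SL}_2(\Z)$, with its usual generators $S$ and $T$. An element $\gamma\in\Gamma$ with lower row $(c,d)$ comes with a square root $j_\gamma(\tau)$ of $c\tau+d$, which we extend continuously to $\R$. We use the following version of the definitions in \cite{BKM2,BMM}.

\begin{definition}\label{def:depth}
Put $\cQ^{-1}:=0$ and $\cQ^0:=\cO$. For $N\geq1$, a function $\boldsymbol f:\Q\to\C^s$ is a \emph{quantum modular form of depth at most $N$}, weight $k\in\frac12\Z$, and multiplier $\chi$, where $\chi:\Gamma\to{\rm GL}_s(\C)$ is a representation, if for all $\gamma\in\Gamma$ the components of
\[
\boldsymbol f(\gamma\xi)-\overline{j_\gamma(\xi)}^{\,2k}\chi(\gamma)\boldsymbol f(\xi)
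\]
lie in $\cQ^{N-1}$. We let $\cQ^N$ be the $\cO$-span of the components of all such forms. A function has \emph{depth exactly $N$} if it lies in $\cQ^N\setminus\cQ^{N-1}$.
\end{definition}

By induction, the $\cQ^N$ form an increasing chain of $\Gamma$-stable $\cO$-modules, so the condition need only be checked for $S$ and $T$. The conjugation selects the branch of $(c\xi+d)^k$ that comes from the lower half-plane. Forms on subgroups of finite index are included, by inducing $\chi$. Non-unitary $\chi$ account for derivatives, which already occur for $\mathfrak{sl}_2$ and stars with five legs \cite{BMM0}.

\subsection{Partial theta functions and their symbols}
Throughout, $E$ is a Euclidean space with a rational structure on which the inner product $x\cdot y$ is rational. We extend the inner product bilinearly to $E\otimes\C$ and write $x^2:=x\cdot x$. A vector $\eta\in E$ is \emph{generic} if $v\cdot\eta\notin\Q$ for all rational $v\neq0$.

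A \emph{periodic function} is a function $\psi$ on $E$ that is supported on a rational lattice and invariant under a sublattice $\Lambda$ of finite index. Set
\[
\widehat\psi(a):=\frac1{\vol(E/\Lambda)}\sum_{\ell\bmod\Lambda}\psi(\ell)e(\ell\cdot a)\quad(a\in\Lambda^*),
\]
and $\widehat\psi(a):=0$ for $a\notin\Lambda^*$. For a Schwartz function $\phi$, put $\widehat\phi(\ell):=\int_E\phi(x)e(\ell\cdot x)dx$. Poisson summation reads
\begin{equation}\label{poisson}
\sum_\ell\psi(\ell)\widehat\phi(\ell)=\sum_a\widehat\psi(a)\phi(a).
\end{equation}
A \emph{quasi-polynomial} is a finite sum of products $\psi p$, with $\psi$ periodic and $p$ a polynomial.

A \emph{cone} is a set $C=\sum_{i=1}^n\R_{>0}v_i$ with linearly independent rational $v_i$. For a quasi-polynomial $\varphi$ on its span, put
\[
\Theta_C(\varphi;\tau):=\sum_{\ell\in C}\varphi(\ell)q^{\ell^2/2},\qquad F_{C,\varphi}(x):=\sum_{\ell\in C}\varphi(\ell)e(\ell\cdot x).
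\]
We call $\Theta_C(\varphi)$ a \emph{partial theta function of rank $n$}. If the $v_i$ are scaled to be periods of $\psi$, then
\begin{equation}\label{Fcone}
F_{C,\psi}(x)=\frac{A(x)}{\prod_i(1-e(v_i\cdot x))},\qquad A(x):=\sum_{\ell\in\sum_i(0,1]v_i}\psi(\ell)e(\ell\cdot x),
\end{equation}
and $F_{C,\psi p}=p(\frac{\nabla}{2\pi i})F_{C,\psi}$.

An \emph{$n$-frame} is an orthonormal tuple $u=(u_1,\dots,u_n)$. For $t\in\C^n$ we write $tu:=\sum t_ju_j$. Let $\Fr(C)$ consist of the $2^nn!$ frames obtained by ordering the $v_i$, applying the Gram--Schmidt process, and changing the signs of some of the resulting vectors. Let $\varepsilon(u)$ be the product of these signs, and put
\[
\sigma_C(\varphi)(t):=\sum_{u\in\Fr(C)}\varepsilon(u)\varphi(tu)\qquad(t\in\R^n).
\]
The \emph{symbol} of a presentation $f=\sum_iq^{\beta_i}\Theta_{C_i}(\varphi_i)$ of an element of $\cT_n$ is
\begin{equation}\label{symbol}
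\sigma(t):=\sum_{\dim C_i=n}q^{\beta_i}\sigma_{C_i}(\varphi_i)(t).
\end{equation}
The cones may lie in different spaces. For $n=0$ the symbol is $f$ itself.

Let $\cR_n=\cR_n(E)$ be the span of the fractions $e(\mu\cdot x)/\prod_i(1-e(v_i\cdot x))$, where $\mu$ and the $v_i\neq0$ are rational, repetitions are allowed, and the $v_i$ span a space of dimension at most $n$. This space is stable under differentiation and under rational translations. If $F\in\cR_n$ has the Fourier expansion $\sum c_\eta(\ell)e(\ell\cdot x)$ on $E+i\eta$, with $\eta$ generic, put
\[
Z_{F,\eta}(\tau):=\sum_\ell c_\eta(\ell)q^{\ell^2/2}.
\]
The next lemma is a standard partial fraction decomposition; compare \cite{DP,Sz}.

\begin{lemma}\label{L:cones}
Every $F\in\cR_n$ is a finite sum of terms $e(\lambda\cdot x)F_{C,\varphi}(x)$, where $\dim C\le n$, $\lambda\perp C$, and $\eta$ is positive on the generators of $C$. Hence $Z_{F,\eta}=\sum q^{\lambda^2/2}\Theta_C(\varphi)\in\cT_n$.
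\end{lemma}

\begin{proof}
At the cost of changing the numerator, any $v_i$ may be replaced by a non-zero integer multiple. So we may assume that parallel $v_i$ are equal and that a given minimal dependence reads $v_0=v_1+\dots+v_k$. Multiplying repeatedly by
\[
1=\sum_{j=1}^ke((v_1+\dots+v_{j-1})\cdot x)\,\frac{1-e(v_j\cdot x)}{1-e(v_0\cdot x)}
\]
removes one of the directions from each term. We are thus reduced to
\[
e(\lambda\cdot x)\prod_{i=1}^m\frac{e(\mu_iv_i\cdot x)}{(1-e(v_i\cdot x))^{k_i}}
\]
with $m\le n$ independent $v_i$, $v_i\cdot\eta>0$, and $\lambda\perp v_i$. Up to a finite sum, the $i$-th factor is $\sum p_i(s)e(sv_i\cdot x)$, where $p_i$ is a polynomial and $s$ runs over the positive elements of $\mu_i+\Z$. The product therefore has the required shape modulo $\cR_{m-1}$, and we conclude by induction.
\end{proof}

\subsection{Asymptotic expansions}
Let $F\in\cR_n$, and let $F=\sum_{m\ge m_0}F_m$ be its expansion at $0$ into homogeneous rational functions of degree $m$. As $t\to0$ in a closed subsector of $\operatorname{Re}t>0$, we have
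\begin{equation}\label{asymp}
Z_{F,\eta}(it)=t^{-\frac{\dim E}2}\int_{E+i|t|^{1/2}\eta}F(x)e^{-\pi x^2/t}dx\sim\sum_mt^{m/2}\int_{E+i\eta}F_m(x)e^{-\pi x^2}dx.
\end{equation}
Indeed, $F$ is bounded on the contour by a power of $|t|$, so the complement of a fixed neighborhood of $0$ contributes an exponentially small amount. Near $0$, the function $F$ is a holomorphic function divided by linear forms of size $\gg|t|^{1/2}$, and we apply Taylor's theorem to the numerator.

For $\xi\in\Q$, the function $e(\xi\ell^2/2)$ is periodic on any rational lattice. Hence $Z_{F,\eta}(\xi+\tau)=Z_{F^\xi,\eta}(\tau)$ for a linear combination $F^\xi$ of rational translates of $F$. So every $f\in\cT_n$ has a non-tangential asymptotic expansion at $\xi$ in powers of $(\tau-\xi)^{1/2}$. For an integer $l\geq0$, let
\[
[f]_l(\xi):=\Res_{\tau=\xi}f(\tau)(\tau-\xi)^{l-1}d\tau
\]
be the coefficient of $(\tau-\xi)^{-l}$, so that $[f]=[f]_0$. This formal residue is invariant under M\"obius substitutions.

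By \eqref{Fcone}, we have $F_{-C,\varphi}=(-1)^{\dim C}F_{\overline C,\varphi}$, where $\overline C$ is the closure of $C$. Moreover, the terms of \eqref{asymp} with even $m$ are unchanged under $\eta\mapsto-\eta$. Therefore
\begin{equation}\label{recip}
[\Theta_{-C}(\varphi)]_l=(-1)^{\dim C}[\Theta_{\overline C}(\varphi)]_l.
\end{equation}

\subsection{Iterated residues}
An \emph{arrangement} is a finite union of sets $\{x\in E\otimes\C:v\cdot x\in b+\Z\}$ with $0\neq v\in E$ and $b\in\R$. Let $G$ be meromorphic with poles in an arrangement. Given an $n$-frame $u$ and $t\in\R^n$, write $x=su+y$ with $y\perp u$, and put
\[
\Res_{u,t}G:=\Res_{s_n=t_n}\cdots\Res_{s_1=t_1}G(su+y).
\]
This is a function of $y$. It is a coefficient of an iterated Laurent series, which gives the following properties.
\begin{enumerate}
\item[(R1)] It vanishes unless, for each $j$, some polar hyperplane through $tu$ has its normal in $\langle u_1,\dots,u_j\rangle\setminus\langle u_1,\dots,u_{j-1}\rangle$.
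\item[(R2)] It vanishes on derivatives with respect to the $s_j$.
\item[(R3)] For generic $y$, it depends only on the homogeneous component of degree $-n$ in $s-t$.
\end{enumerate}
We say that $G$ \emph{has no $n$-fold residues} if $\Res_{u,t}(G\kappa)=0$ for all $u$, all $t$, and all polynomials $\kappa(s)$.

\begin{lemma}\label{L:liouville}
Let $n=\dim E$, and let $G$ have its poles in an arrangement $\cH$. Suppose that, for each $\delta>0$, we have $G(x)\to0$ as $|x|\to\infty$ with $\operatorname{dist}(x,\cH)\geq\delta$. If $G$ has no $n$-fold residues, then $G=0$.
\end{lemma}

\begin{proof}
Let $G\ne0$ and $n\geq1$. A complex line in a generic real direction meets $\cH$ in finitely many arithmetic progressions, so it contains arbitrarily large circles that stay a fixed distance from $\cH$. By the maximum principle, $G$ is not entire. So it has a pole of some order $k_1\geq1$ along a hyperplane $s_1=t_1$. The restriction of $(s_1-t_1)^{k_1}G$ to this hyperplane is non-zero, and by Cauchy's formula it satisfies the decay hypothesis for the induced arrangement. After $n$ such steps we reach a non-zero constant, which equals $\Res_{u,t}(G\prod_j(s_j-t_j)^{k_j-1})$.
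\end{proof}

Still with $n=\dim E$, the germ of any $G$ at $a\in E$ can be written as
\[
G(a+y)=\Pi_aG(y)+G'(y)
\]
(see \cite{BV}). Here the \emph{polar part} $\Pi_aG$ is a linear combination of fractions $\prod_{i=1}^n(v_i\cdot y)^{-k_i}$, where $k_i\ge1$ and the $v_i$ form a basis consisting of normals of polar hyperplanes through $a$. The remainder $G'$ is a sum of germs whose denominators are products of such linear forms that do not span. To obtain this decomposition, use linear relations to make the forms in each denominator independent, and then expand the numerator in these forms. By (R1) and Lemma \ref{L:liouville}, the polar part is determined by the $n$-fold residues of $G$ at $a$.

\subsection{A combinatorial lemma}
Fix a basis $v_1,\dots,v_n$ of $E$. For $I\subseteq\{1,\dots,n\}$, let $C_I$ be the cone and $E_I$ the subspace generated by the $v_i$ with $i\in I$. Write $z=z_I+z^I$ with $z_I\in E_I$ and $z^I\perp E_I$. We need the following form of Langlands' combinatorial lemma.

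\begin{lemma}\label{L:langlands}
If $n\geq1$ and $z$ is generic, then
\[
\sum_I(-1)^{|I|}\,\mathbf 1[z_I\in C_I]\prod_{j\notin I}\mathbf 1[v_j\cdot z^I>0]=0.
\]
\end{lemma}

\begin{proof}
The term $I$ is cut out by $n$ independent linear inequalities, one for each index. For $i\in I$, the coefficient of $v_i$ in $z_I$ is a positive multiple of $v_i\cdot z^{I\setminus\{i\}}$. Where it vanishes, we have $z_I=z_{I\setminus\{i\}}$, so the remaining inequalities for $I$ and $I\setminus\{i\}$ agree. Hence the jumps of the sum across any wall cancel in pairs, and the sum is constant. If all $v_j\cdot z<0$, then every term vanishes, because $z_I\in C_I$ with $I\neq\emptyset$ would give $z_I^2=z_I\cdot z<0$.
\end{proof}

\section{A general criterion and the proof of Theorem \ref{T:general}}

\subsection{The transformation law}
Let $C$ span $E$, with $\dim E=n$, and let its generators $v_i$ be periods of $\psi$. For a polynomial $p$, put
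\[
p^*(x,\tau):=(-i\tau)^{n/2}\big(e^{\frac{\tau}{4\pi i}\nabla^2}p\big)(-\tau x).
\]
The Fourier transform of $p^*(x,\tau)e^{\pi i\tau x^2}$ is $p(\ell)e^{-\pi i\ell^2/\tau}$. Let $\vol_I$ be the covolume of $\sum_{i\in I}\Z v_i$ in $E_I$, and let $\Lambda_I^*\subset E_I$ be the dual lattice. For $a\in\Lambda^*_I$ and $y\perp E_I$, put
\[
F_{I,a}(y):=\frac{A(a+y)}{\vol_I\prod_{j\notin I}(1-e(v_j\cdot(a+y)))},
\]
with $A$ as in \eqref{Fcone}. This is periodic in $a$, so only finitely many functions occur. Fix a sufficiently small generic $w\in E$. For $\tau\in\mathbb H$ and small $\theta>0$, set
\[
\Omega^\pm_{I,a}(\tau):=\int_{w^I+e^{\pm i\theta}E_I^\perp}F_{I,a}(y)\,p^*(a+y,\tau)\,e^{\pi i\tau y^2}dy.
\]
For $I=\{1,\dots,n\}$ this equals $\widehat\psi(a)p^*(a,\tau)$.

The contour stays away from the poles for $0<\theta\le\frac\pi4$. Increasing $\theta$ to $\frac\pi4$ therefore continues $\Omega^\pm_{I,a}$ holomorphically to $\pm\operatorname{Re}\tau>0$. Since $w$ is small, we may replace $w^I$ by $|\tau|^{-1/2}w^I$ for large $\tau$. The argument for \eqref{asymp} then gives an asymptotic expansion in $\widehat\K:=\C((\tau^{-1/2}))$ as $\tau\to\infty$ in closed subsectors of that half-plane. We write $\K\subset\widehat\K$ for the subfield of convergent series.

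The next formula is a variant of the Poisson summation formula with signature of \cite{Mu3}. It is also close to the decomposition of generalized error functions in \cite{Na}.

\begin{lemma}\label{L:S}
For $\tau\in\mathbb H$ and either sign, we have
\begin{equation}\label{S}
\Theta_C\left(\psi p;-\tfrac1\tau\right)=\sum_I\ \sum_{a\in\Lambda_I^*\cap(w_I\mp C_I)}q^{a^2/2}\,\Omega^\pm_{I,a}(\tau).
\end{equation}
\end{lemma}

\begin{proof}
Use the coordinates $x_j=v_j\cdot x$. The left-hand side is the integral of $F_{C,\psi}(x)p^*(x,\tau)e^{\pi i\tau x^2}$ over the product of the lines $x_j\in\R+i$. In one variable, with $\ev_k:=-2\pi i\Res_{x_j=k}$ and $b\in\R\setminus\Z$, we have
\begin{equation}\label{rotate}
\int_{b+e^{i\theta}\R}=\int_{\R+i}-\sum_{k\in\Z,\ k<b}\ev_k.
\end{equation}
The term $q^{a^2/2}\Omega^+_{I,a}$ arises from the same integrand by applying $\ev_{v_i\cdot a}$ for $i\in I$, and integrating $x_j$ over $v_j\cdot(a+w^I)+e^{i\theta}\R$ for $j\notin I$. We expand each of these integrals by \eqref{rotate}. All contours and deformations involved lie in a region $|\operatorname{Im}x|\ll\theta|\operatorname{Re}x|+1$, uniformly in $a$. So everything converges absolutely once $\theta$ is small.

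Now fix $J$ and $a'\in\Lambda_J^*$. Consider the term in which residues are taken at $x_j=v_j\cdot a'$ for $j\in J$, while the other variables run over $\R+i$. It receives contributions from the pairs $(I,a)$ with $I\subseteq J$ and $a=a'_I$. With $z:=w_J-a'$, its coefficient is
\[
\sum_{I\subseteq J}(-1)^{|J\setminus I|}\,\mathbf 1[z_I\in C_I]\prod_{j\in J\setminus I}\mathbf 1[v_j\cdot z^I>0].
\]
By Lemma \ref{L:langlands}, only $J=\emptyset$ survives, and this term is the left-hand side. For the lower sign, the sum in \eqref{rotate} runs over $k>b$, and $z$ is replaced by $-z$.
\end{proof}

As $w$ is small, the inner sum in \eqref{S} runs over the lattice points of $\mp C_I$ and of some of its faces. Furthermore, $\Omega^\pm_{I,a}$ is a quasi-polynomial in $a$ with values in a finite-dimensional space of functions. So \eqref{S} is a finite sum of partial theta functions, each multiplied by a function that is holomorphic for $\pm\operatorname{Re}\tau>0$.

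\subsection{The upper bound}

\begin{proposition}\label{P:upper}
We have $[f]_l\in\cQ^n$ for all $f\in\cT_n$ and $l\geq0$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being clear. Since $[q^\beta f]_l$ is an $\cO$-combination of the $[f]_{l'}$ with $l'\geq l$, we may assume that $f=\Theta_C(\psi_\mu p)$ has rank $n$. Here $p$ is homogeneous, $\Lambda$ is an even lattice, and $\psi_\mu$ is the indicator function of $\mu\in\Lambda^*/\Lambda$. Put $k:=\frac n2+\deg p$.

As in \cite{BKMN}, we introduce a second variable $z$. Let $p_{\tau,z}:=\exp\big(\frac{\nabla^2}{4\pi i(\tau-z)}\big)p$. From $\frac1{S\tau-Sz}+\tau=\frac{\tau^2}{\tau-z}$ we get
\[
(p_{S\tau,Sz})^*(-a,\tau)=e\left(-\tfrac n8\right)\tau^kp_{\tau,z}(a).
\]
Let $\chi$ be the Weil representation of $\Lambda^*/\Lambda$. Thus $\chi(T)$ is diagonal with entries $e(\mu^2/2)$, and $\chi(S)$ has entries $e(-\frac n8)|\Lambda^*/\Lambda|^{-1/2}e(-\mu\cdot\nu)$. By \eqref{S}, the vector $\boldsymbol\Theta_C(\tau,z):=(\Theta_C(\psi_\mu p_{\tau,z};\tau))_\mu$ satisfies
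\[
\boldsymbol\Theta_C(S\tau,Sz)=\tau^k\chi(S)\boldsymbol\Theta_{\pm C}(\tau,z)+\cdots.
\]
The omitted terms are partial theta functions of rank less than $n$. Their coefficients are polynomial in $(\tau-z)^{-1}$ and otherwise holomorphic for $\pm\operatorname{Re}\tau>0$. Define
\[
\boldsymbol\vartheta_C(\xi,z):=\Res_{\tau=\xi}\boldsymbol\Theta_C(\tau,z)\left(\frac{\tau-z}{\xi-z}\right)^{k-l-1}(\tau-\xi)^{l-1}d\tau.
\]
This is a polynomial in $(\xi-z)^{-1}$ whose degree is bounded by some $s$ independent of $\xi$. Its constant term is $([\Theta_C(\psi_\mu p)]_l(\xi))_\mu$.

Applying $S$ to $\tau$, $\xi$, and $z$ multiplies the differential that follows $\boldsymbol\Theta_C$ by $\xi^{k-2l}\tau^{-k}$. Fix a non-real $z$. By the induction hypothesis we have, modulo $\cQ^{n-1}$,
\[
\boldsymbol\vartheta_C(S\xi,Sz)\equiv j_S(\xi)^{2(k-2l)}\chi(S)\boldsymbol\vartheta_{\sgn(\xi)C}(\xi,z)\equiv\overline{j_S(\xi)}^{\,2(k-2l)}\chi(S)\boldsymbol\vartheta_C(\xi,z).
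\]
The second step uses \eqref{recip} and $2k\equiv n\pmod 2$. The corresponding law for $T$ holds exactly.

It follows that the coefficients of the polynomial $(\xi-z)^s\boldsymbol\vartheta_C(\xi,z)$ in $z$ form a quantum modular form of depth at most $n$. Its weight is $k-2l-s$, and its multiplier is $\chi\otimes\operatorname{Sym}^s\C^2$. Up to sign, $[f]_l$ is a component of the coefficient of $z^s$.
\end{proof}

\subsection{The lower bound}
We lower the rank by expanding at a cusp and discarding all convergent series.

\begin{lemma}\label{L:lower}
Let $f\in\cT_n$ with $n\geq1$, and let $\gamma\in\Gamma$ have $c\neq0$. Then $f(\gamma\tau)=\sum_jg_j(\tau)\Omega_j(\tau)$, a finite sum in which the $g_j$ are partial theta functions of rank at most $n$, and the $\Omega_j$ are holomorphic for $\operatorname{Re}\tau>-d/c$ with asymptotic expansions $\widehat\Omega_j\in\widehat\K$. Moreover:
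\begin{enumerate}
\item[\rm(a)] If $g_j$ has rank $n$, then $\widehat\Omega_j\in\K$.
\item[\rm(b)] If $f$ has non-zero symbol, then there is a linear map $\cL:\widehat\K/\K\to\C$ such that the element $\sum_j\cL(\widehat\Omega_j)g_j$ of $\cT_{n-1}$ has non-zero symbol.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\gamma\tau=\gamma\infty-1/(c^2\tau+cd)$. A rational translation $\tau\mapsto\tau+\xi$ multiplies $\sigma_C(\varphi)(t)$ by $e(\xi t^2/2)$, and a positive rational dilation rescales $t$. Both operations preserve $\K$ and $\widehat\K$. We may therefore take $\gamma=S$. Write $f=\sum_iq^{\beta_i}\Theta_{C_i}(\psi_ip_i)$ and apply \eqref{S} with the upper sign. This gives the expansion and (a).

For (b), note that a term of rank $n-1$ with divergent coefficient can only come from a facet $C_I$ of an $n$-dimensional cone $C=C_i$. Let $u_I$ be the inner unit normal of this facet. The function $s\mapsto F_{I,a}(su_I)$ has at most simple poles, all real, and its residue at $s=t$ is $-\frac1{2\pi i}\widehat\psi(a+tu_I)$. The principal part at $s=0$ contributes elements of $\K$ to $\Omega^\pm_{I,a}$. After subtracting it, we may move the contours to $e^{\pm i\theta}\R$. In the variable $s^2$, the two integrals are then the two lateral Borel sums of one series. By the residue theorem, the lateral Borel sums of $\widehat\Omega^+_{I,a}$ thus differ on $i\R_{>0}$ by
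\begin{equation}\label{stokes}
\sum_{t\ne0}\sgn(t)\,\widehat\psi(a+tu_I)\,p^*(a+tu_I,\tau)\,q^{t^2/2}.
\end{equation}

Suppose that no $\cL$ as in (b) exists. Then, for every $t'\in\R^{n-1}$, the series
\[
\sum_{\dim C_i=n}e\left(-\tfrac{\beta_i}{\tau}\right)\sum_{|I|=n-1}\ \sum_{u'\in\Fr((C_i)_I)}\varepsilon(u')\,\widehat\Omega^+_{i,I,t'u'}
\]
converges. Here the index $i$ records the cone, and terms with $t'u'\notin\Lambda_I^*$ are zero. Lateral Borel summation is $\K$-linear and sends a convergent series to its sum. So the same combination of the sums \eqref{stokes} vanishes. This combination is a series in the $q^{t^2/2}$, where $t$ runs through a finite union of lattices, and its coefficients lie in $\K$ and grow polynomially. Letting $\tau\to i\infty$ shows that each coefficient vanishes. The frames of $C_i$ are exactly the $(u',\pm u_I)$, so we obtain
\begin{equation}\label{dualsymbol}
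\sum_{\dim C_i=n}e\left(-\tfrac{\beta_i}\tau\right)\sigma_{C_i}\big(\widehat\psi_i\,p_i^*(\cdot,\tau)\big)=0\quad\text{on }\R^n.
\end{equation}

Let $\mathcal S$ be the span of the periodic functions on $\R$ that are supported on discrete subgroups. The multiplication map from $\mathcal S\otimes\C[t]$ to functions on $\R$ is injective, since incommensurable subgroups meet only in $0$ and a polynomial vanishing on a progression is zero. The same then holds for $\mathcal S^{\otimes n}\otimes\C[t_1,\dots,t_n]$. Each vector of a frame $u\in\Fr(C_i)$ is proportional to a rational vector, so $\psi_i(tu)$ and $\widehat\psi_i(tu)$ lie in $\mathcal S^{\otimes n}$. For fixed $\tau$, the maps $\psi\mapsto\widehat\psi$ and $p\mapsto p^*$ are injective and commute with isometries. Hence \eqref{dualsymbol} forces $\sum_ie(-\beta_i/\tau)\sigma_{C_i}(\psi_ip_i)=0$. This says that the symbol of $f$ vanishes.
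\end{proof}

\begin{proof}[Proof of Theorem \ref{T:general}]
In view of Proposition \ref{P:upper}, it suffices to prove the following claim by induction on $n$.

\emph{If $f_0,\dots,f_s\in\cT_n$ and $f_0$ has non-zero symbol, then $h:=\sum_l[f_l]_l$ does not agree with an element of $\cQ^{n-1}$ on any open interval.}

For $n=0$, the function $h=f_0$ is real-analytic and non-zero. Let $n\geq1$, and suppose that $h=\sum_i\boldsymbol a_i^T\boldsymbol f_i$ on an interval $J$. Here the $\boldsymbol a_i$ are real-analytic on $J$, and the $\boldsymbol f_i$ are quantum modular forms of depth at most $n-1$, with weights $k_i$ and multipliers $\chi_i$. For $n=1$ we take $\boldsymbol f_i=1$, of weight zero. Choose $\gamma$ with $\gamma\infty\in J$.

Apply Lemma \ref{L:lower} to each $f_l$, and insert the result into
\[
[f_l]_l(\gamma\xi)=\Res_{\tau=\xi}f_l(\gamma\tau)(\gamma\tau-\gamma\xi)^{l-1}d(\gamma\tau).
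\]
A term $g\Omega$ of $f_l(\gamma\tau)$ contributes $\sum_{l'\geq l}[g]_{l'}\omega_{l'}$. Each $\omega_{l'}$ is a combination of derivatives of $\Omega$ with rational functions as coefficients, and $\omega_0=\Omega$ if $l=0$. Thus, for large rational $\xi$, we have a finite sum
\[
h(\gamma\xi)=\sum_jh_j(\xi)\omega_j(\xi),\qquad h_j=[g_j]_{l_j},
\]
in which the $h_j$ have a common period $m_0\in\N$. Take $\cL$ from Lemma \ref{L:lower}(b) for $f_0$, and put $h':=\sum_j\cL(\widehat\omega_j)h_j$. By part (a) of that lemma, the terms of rank $n$ drop out. The terms with $l_j=0$ come from $f_0$ only. So $h'$ is a function as in the claim, with $n-1$ in place of $n$.

Fix an irrational $\xi_0$, and let $\mathcal M$ be the field of meromorphic germs at $\xi_0$. The germs at $\xi_0$ of functions on $\Q$ form an $\mathcal M$-vector space. Every element of $\mathcal M$ is the germ of an element of $\cO$. So, by the induction hypothesis, $h'$ is not in the $\mathcal M$-span of $\cQ^{n-2}$. Choose an $\mathcal M$-linear functional $\phi$ with $\phi(h')=1$ and $\phi(\cQ^{n-2})=0$.

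For large $m\in m_0\N$, we compute $h(\gamma T^m\xi)$ in two ways and apply $\phi$. This gives
\[
\sum_j\phi(h_j)(\xi)\,\omega_j(\xi+m)=\sum_i\overline{j_\gamma(\xi+m)}^{\,2k_i}\,\boldsymbol a_i(\gamma(\xi+m))^T\chi_i(\gamma)\chi_i(T)^m\phi(\boldsymbol f_i)(\xi).
\]
By the identity theorem, this holds on an interval independent of $m$. Evaluate at a point $\xi_1$ of this interval at which the finitely many germs $\phi(\cdot)$ are regular.

Since $\boldsymbol a_i$ is analytic at $\gamma\infty$, the Jordan form of $\chi_i(T)$ shows that the right-hand side is a finite sum $\sum_\zeta\zeta^{m/m_0}R_\zeta(\xi_1+m)$, with distinct $\zeta\in\C^\times$ and $R_\zeta\in\K$. The left-hand side has the asymptotic expansion $\widehat\omega:=\sum_j\phi(h_j)(\xi_1)\widehat\omega_j$ in $\xi_1+m$. A non-trivial combination of sequences $\zeta^{m/m_0}$ with $|\zeta|=1$ does not tend to zero. Comparing dominant terms therefore gives $R_\zeta=0$ for $|\zeta|\geq1$, $\zeta\neq1$, and $\widehat\omega=R_1\in\K$. But then
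\[
0=\cL(\widehat\omega)=\phi(h')(\xi_1)=1,
\]
a contradiction.
\end{proof}

\section{Iterated residues and non-vanishing of the symbol}

Let $F\in\cR_n$, let $t\in\R^n$, and let $\kappa(s)$ be holomorphic near $t$. By Lemma \ref{L:cones} and (R1), each $\Res_{u,t}(F\kappa)$ is a finite combination of functions $e(\lambda\cdot y)$. Define
\[
D_t(F;\kappa):=\sum_{n\text{-frames }u}\Res_{u,t}(F\kappa)\Big|_{e(\lambda\cdot y)\mapsto q^{\lambda^2/2}}.
\]
Only finitely many frames contribute, and only a finite jet of $\kappa$ matters. So $D(F):=\sum_tD_t(F;\cdot)$ is a tempered distribution on $\R^n$, with values in the span of finitely many powers of $q$. By construction,
\begin{equation}\label{invariance}
D(F\circ g)=D(F)\quad\text{for every rational isometry $g$ of $E$.}
\end{equation}

\begin{lemma}\label{L:D}
If $F\in\cR_n$ and $D(F)\neq0$, then the series $Z_{F,\eta}\in\cT_n$ have presentations with one and the same non-zero symbol, for all generic $\eta$.
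\end{lemma}

\begin{proof}
Let $\sigma$ be the symbol of the presentation in Lemma \ref{L:cones}. It suffices to show that, for Schwartz functions $\kappa$,
\[
\sum_tD_t(F;\kappa)=(-2\pi i)^{-n}\sum_t\sigma(t)\widehat\kappa(t).
\]
We may take $F=e(\lambda\cdot x)F_{C,\psi p}$. Both sides vanish if $\dim C<n$. Otherwise, only the frames in $\Fr(C)$ contribute. For $p=1$, formula \eqref{Fcone} gives
\[
\Res_{u,t}(F\kappa)=(-2\pi i)^{-n}\varepsilon(u)\widehat\psi(tu)\kappa(t)e(\lambda\cdot y),
\]
and we apply \eqref{poisson}. For general $p$, use (R2) to move $p(\frac\nabla{2\pi i})$ onto $\kappa$, frame by frame.
\end{proof}

The distribution $D(F)$ is a sum over many frames, and their contributions could cancel. The next lemma removes the frames. It rests on a flag expansion of the Laplace transform of a cone, similar to the one for polytopes in \cite{DLR}.

\begin{lemma}\label{L:flag}
Let $n=\dim E\geq1$, let $F\in\cR_n$ be holomorphic at $0$, and suppose that $D(F)=0$. If $h$ is an entire function of $x^2$, then
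\[
\sum_{a\in E,\ |a|=R}\Pi_a(hF)(-a)=0\qquad\text{for every }R>0.
\]
\end{lemma}

\begin{proof}
Put $\kappa_0(s):=\prod_{j=1}^ns_j/(s_1^2+\dots+s_j^2)$, which is holomorphic at all real points with $s_1\neq0$. Let $v_1,\dots,v_n$ be a basis generating a cone $C$, and put $Y(a):=|\det(v_1,\dots,v_n)|/\prod_iv_i\cdot a$. Let $Y_i$ be the analogous function for the facet omitting $v_i$, and let $n_i$ be the inner unit normal of that facet. Pairing $a=\sum_i\frac{n_i\cdot a}{n_i\cdot v_i}v_i$ with $a$ gives $a^2\,Y(a)=\sum_i(n_i\cdot a)Y_i(a)$. By induction on $n$,
\[
\sum_{u\in\Fr(C)}\varepsilon(u)\kappa_0(u\cdot a)=2^nY(a),\qquad u\cdot a:=(u_j\cdot a)_j,
\]
provided that all $v_i\cdot a\ne0$. For $\Pi=Y$, this says that
\begin{equation}\label{cauchy}
\sum_u\Res_{u,\,u\cdot a}\big(\Pi(x-a)\kappa_0(s)\big)=(-2)^n\,\Pi(-a).
\end{equation}
Differentiating in $a$ extends \eqref{cauchy} to all derivatives of $Y$.

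No polar hyperplane of $F$ passes through $0$. Hence \eqref{cauchy} applies to $\Pi=\Pi_a(hF)$, and only frames with $u_1\cdot a\neq0$ occur. By (R1), we may replace $\Pi(x-a)$ by $hF$ on the left. Summing over $|a|=R$, the left-hand side becomes $\sum_{|t|=R,\,t_1\neq0}D_t(F;h\kappa_0)=0$.
\end{proof}

We say that $F$ \emph{decays} if there are an arrangement $\cH$ and an $\epsilon>0$ such that, for every $\delta>0$, we have $F(x)\ll_\delta e^{-\epsilon|\operatorname{Im}x|}$ when $\operatorname{dist}(x,\cH)\geq\delta$.

\begin{proposition}\label{P:nonzero}
Let $n=\dim E\geq1$. Suppose that $F\in\cR_n$ decays, is holomorphic at $0$, and satisfies $\nabla^{2k}F(0)\neq0$ for some $k\geq0$. Then $D(F)\neq0$.
\end{proposition}

\begin{proof}
Derivatives of $F$ decay, by Cauchy's estimates, and $D_t(\nabla^2F;\kappa)=D_t(F;\nabla^2\kappa)$ by (R2). So we may assume that $k=0$.

Let $h$ be the Fourier transform of a smooth radial function with integral one and sufficiently small support. Then $h$ is an entire function of $x^2$, it is a Schwartz function on $E$, and $h(x)\ll(1+|x|)^{-1}e^{\epsilon|\operatorname{Im}x|}$. Since $F$ is periodic, the polar parts $\Pi_a(hF)$ lie in a fixed finite-dimensional space, and their coefficients decrease rapidly with $a$. Hence
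\[
G(x):=h(x)F(x)-\sum_a\Pi_a(hF)(x-a)
\]
is meromorphic. By dominated convergence, it satisfies the decay hypothesis of Lemma \ref{L:liouville}. By (R1), the term $\Pi_a(hF)(x-a)$ has $n$-fold residues only at $a$, and there they agree with those of $hF$. Thus $G=0$. So $F(0)=\sum_a\Pi_a(hF)(-a)$, which by Lemma \ref{L:flag} would vanish if $D(F)=0$.
\end{proof}

For the Poincar\'e sphere we also need a statement in the opposite direction; compare \cite{DP}.

\begin{lemma}\label{L:descend}
If $F\in\cR_n$, with $n\geq1$, has no $n$-fold residues, then $F\in\cR_{n-1}$.
\end{lemma}

\begin{proof}
Modulo $\cR_{n-1}$, write $F=\sum_{U,\lambda}e(\lambda\cdot x)F_{U,\lambda}$, where $\dim U=n$, $\lambda\perp U$, and $F_{U,\lambda}\in\cR_n(U)$. A frame spanning $U$ sees only the terms with this $U$, and the functions $e(\lambda\cdot y)$ are linearly independent. So we may assume that $\dim E=n$. Then all polar parts of $F$ vanish.

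Write $F$ with denominator $\prod_i(1-e(v_i\cdot x))$ over a ring $\mathcal A$ of Laurent polynomials. Consider the $\mathcal A$-module generated by the fractions $\prod_{i\in I}(1-e(v_i\cdot x))^{-K}$, where $K$ is large and the $v_i$ with $i\in I$ do not span $E$. It is contained in $\cR_{n-1}$. At every point of the torus $\operatorname{Spec}\mathcal A$, the germ of $F$ is a combination of these generators with holomorphic coefficients. Analytic local rings are faithfully flat over the algebraic ones, so $F$ lies in the module.
\end{proof}

\section{Plumbing trees, the quantum set, and the proof of Theorem \ref{T:det}}

\subsection{Symmetrization along a tree}
Consider a rooted tree with vertex set $V'$, and write $v^-$ for the parent of $v$. Let $B$ be a rational positive definite matrix whose off-diagonal entries are non-zero exactly on the edges. Let $E_B$ be the space $\h^{V'}$ with $x^2:=\sum B_{uv}(x_u,x_v)$. The linear form $\sum(\ell_v,x_v)$ then has squared norm $(\ell,B^{-1}\ell)$. Completing squares from the leaves towards the root gives
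\[
x^2=\sum_vb_v(y_v,y_v),\qquad y_v:=x_v-c_vx_{v^-},
\]
with rational $b_v>0$ and $c_v\neq0$, and with $y_v:=x_v$ at the root. Hence $W^{V'}$ acts on $E_B$ by rational isometries, through $y_v\mapsto w_vy_v$. Let $F^{\rm sym}$ be the average of $F$ under this action.

The following lemma is inspired by the pruning of trees in \cite{Mu2}. Put $\varpi(x):=\prod_{\alpha\in\Phi^+}(\alpha,x)$. For an element $\mu$ of a $W$-set, let $\varpi_\mu$ be the subproduct over the roots whose reflections fix $\mu$.

\begin{lemma}\label{L:prune}
For each vertex $v$, let $X_v$ be a finite $W$-set, and let $G_v(\mu,\cdot)$, $\mu\in X_v$, be meromorphic germs at $0\in\h\otimes\C$. Assume that
\[
G_v(w\mu,wx)=\sgn(w)^{\deg v}G_v(\mu,x)
\]
and that $\varpi_\mu^{\max(\deg v-2,0)}G_v(\mu,\cdot)$ is holomorphic. Let $K_v$ be a $W$-invariant function on $X_{v^-}\times X_v$, with $K_v:=1$ at the root, and put
\[
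F(x):=\sum_{\mu\in\prod X_v}\ \prod_vK_v(\mu_{v^-},\mu_v)G_v(\mu_v,x_v).
\]
\begin{enumerate}
\item[\rm(a)] The germ $F^{\rm sym}$ is holomorphic at $0$.
\item[\rm(b)] Suppose that each $X_v$ is a point, that $K_v=1$, and that $\varpi^{\deg v-2}G_v$ is holomorphic and non-zero at $0$. Then $\nabla^{2|\Phi^+|}F^{\rm sym}(0)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Define recursively
\[
J_v(\mu,x):=G_v(\mu,x)\prod_{u^-=v}H_u(\mu,x),\qquad
H_v(\mu,x):=\frac1{|W|}\sum_{w\in W}\sum_{\mu'\in X_v}K_v(\mu,\mu')J_v(\mu',c_vx+wy_v).
\]
The dependence on the variables $y$ of the subtree is suppressed. If $v$ is the root, then $F^{\rm sym}$ is the average over $w$ of $\sum_\mu J_v(\mu,wy_v)$.

We claim that, for $v$ other than the root, $H_v$ is holomorphic in all variables and satisfies $H_v(w\mu,wx)=\sgn(w)H_v(\mu,x)$ for fixed $y$. If this holds for a child $u$ of $v$, then $H_u(\mu,\cdot)$ is divisible by $\varpi_\mu$. There are at least $\deg v-1$ children, so $J_v$ is holomorphic. If $v$ is not the root, there are exactly $\deg v-1$ children, so $J_v(w\mu,wx)=\sgn(w)J_v(\mu,x)$. Both properties pass to $H_v$. This proves the claim and (a).

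(b) Run the same recursion with each $G_v$ replaced by $\varpi^{2-\deg v}$. Up to a non-zero constant, this produces the homogeneous component of $F^{\rm sym}$ of degree $2|\Phi^+|$, and all $J_v$ and $H_v$ are now polynomials. Integrate the $y_v$ against the probability measure proportional to $e^{-\pi x^2}dx$, under which they are independent.

If each $H_u$ with $u^-=v$ integrates to a non-zero multiple of $\varpi(x)$, then so does $J_v$, for $v$ not the root. So does $H_v$, because $\varpi$ is harmonic and $c_v\neq0$. At the root we obtain a non-zero multiple of the integral of $\varpi^2$, which is positive. Finally, the Gaussian integral of a homogeneous polynomial of degree $2k$ is a multiple of its image under $\nabla^{2k}$.
\end{proof}

\subsection{Proof of Theorem \ref{T:det}}
Put $n:=r\cdot\rk\g$. The denominator of $F_M$ involves only the variables at the nodes, so $F_M\in\cR_n(E_M)$. Restricting $\ell$ to a coset of $MQ^V$ amounts to taking a linear combination of rational translates of $F_M$. Hence $\widehat Z_a^{\g}\in\cT_n$ by Lemma \ref{L:cones}, and Theorem \ref{T:general} gives the upper bound.

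For the lower bound, we eliminate the vertices that are not nodes. Let $V'$ be the set of nodes, $M'$ the submatrix of $M$ on $V\setminus V'$, and $B$ its Schur complement. The inverse of the matrix of a chain of determinant $p$ has corner entry $1/p$. So, for $u\neq v$, we have $B_{uv}\neq0$ exactly when $u$ and $v$ are joined by an edge or a chain. This makes $V'$ a tree, and we write $d_v$ for its degrees.

If $c(\ell)\neq0$, then $\ell$ vanishes at the vertices of degree two and lies in $W\rho$ at the leaves. For such $\ell$,
\[
(\ell,M^{-1}\ell)=(\ell_{V\setminus V'},M'^{-1}\ell_{V\setminus V'})+(\lambda,B^{-1}\lambda),\qquad\lambda_v:=\ell_v+\sum_j\frac{\ell_{u_j}}{p_j},
\]
where $u_j$ and $p_j$ are the leaves and the determinants of the legs at $v$. The first summand is constant, because each chain contains at most one leaf. Therefore, for some $c_M\in\Q$,
\begin{equation}\label{nodes}
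q^{c_M}\widehat Z^{\g}=\frac1{|W|^r}\sum_\eta Z_{F,\eta},\qquad F(x):=\prod_{v\in V'}\prod_{\alpha\in\Phi^+}f_v((\alpha,x_v)),\qquad f_v(t):=\frac{\prod_j\mathfrak s(t/p_j)}{\mathfrak s(t)^{\deg v-2}}.
\end{equation}
Here $F\in\cR_n(E_B)$, $\dim E_B=n$, and $\eta$ runs through generic representatives of the products of Weyl chambers.

If $v$ is hyperbolic, then $f_v(t)$ decreases exponentially as $|\operatorname{Im}t|\to\infty$. So $F$ decays if all nodes are hyperbolic, and then so does $F^{\rm sym}$. Moreover, $f_v$ has order $2-d_v$ at $0$, and $f_v(-t)=(-1)^{d_v}f_v(t)$. By Lemma \ref{L:prune}, the function $F^{\rm sym}$ satisfies the hypotheses of Proposition \ref{P:nonzero}. With \eqref{invariance}, we get $D(F)=D(F^{\rm sym})\neq0$. Lemma \ref{L:D} and Theorem \ref{T:general} finish the proof.\qed

\subsection{The quantum set}

\begin{proposition}\label{P:set}
If $M$ is unimodular and $\xi\in\Q$, then $\widehat Z^{\g}(\xi+it)$ has an asymptotic expansion in $\C[[t]]$.
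\end{proposition}

\begin{proof}
Write $\xi=h/k$ in lowest terms. Let $Q^\vee=P^*$ be the coroot lattice, and put $\Lambda:=Q\cap kQ^\vee$. In terms of the simple roots, $u=\sum n_i\alpha_i\in Q$ lies in $\Lambda$ exactly when $k$ divides each $\frac12n_i(\alpha_i,\alpha_i)$. Since $\frac12(\alpha_i,\alpha_i)$ divides $(\alpha_i,\alpha_j)$, it follows that $\frac12(u,u)\in k\Z$ for $u\in\Lambda$. Also $(P,\Lambda)\subseteq k\Z$. So $e(-\frac\xi2(\mu,M\mu))$ is well defined on $P^V/\Lambda^V$.

Since $M$ is unimodular, every character of $Q^V/\Lambda^V$ has the form $u\mapsto e(-\xi(\nu,Mu))$ with $\nu\in P^V$. A non-zero function has a non-zero Fourier coefficient. Hence we can choose $\nu\in P^V$ such that
\[
\mathfrak G:=\sum_{\mu\in(\nu+Q^V)/\Lambda^V}e\left(-\tfrac\xi2(\mu,M\mu)\right)\neq0.
\]
Put $X_v:=((\nu+M^{-1}\delta)_v+Q)/\Lambda$. This is a $W$-set, because $W$ acts trivially on $P/Q$. For $\ell\in\delta+Q^V$, the shift $\mu\mapsto\mu+M^{-1}\ell$ gives
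\[
\sum_{\mu\in\prod X_v}e\left(\xi(\ell,\mu)-\tfrac\xi2(\mu,M\mu)\right)=\mathfrak G\,e\left(\tfrac\xi2(\ell,M^{-1}\ell)\right).
\]
We may therefore take
\[
F_M^\xi(x)=\mathfrak G^{-1}\sum_{\mu\in\prod X_v}e\left(-\tfrac\xi2(\mu,M\mu)\right)F_M(x+\xi\mu).
\]
Up to the constant, this has the shape required in Lemma \ref{L:prune}, with $B=M$ and
\[
G_v(\mu,x)=e\left(-\tfrac\xi2M_{vv}(\mu,\mu)\right)\Delta(x+\xi\mu)^{2-\deg v},\qquad K_v(\mu,\mu')=e(\xi(\mu,\mu')).
\]
Indeed, $\Delta$ is $Q^\vee$-periodic, and the factor of $\Delta(x+\xi\mu)$ indexed by $\alpha$ vanishes at $x=0$ only if $k\mid(\alpha,\mu)$. In that case the reflection in $\alpha$ moves $\mu$ by $(\alpha,\mu)\alpha^\vee=(\alpha^\vee,\mu)\alpha\in\Lambda$, so it fixes $\mu\in X_v$. Hence $(F_M^\xi)^{\rm sym}$ is holomorphic at $0$.

Choose a generic $\eta\in E_M$ whose coordinate $y_v$ is close to $R^{m}\rho$, where $m$ is the distance from $v$ to the root and $R$ is large. For $g=(w_v)\in W^V$, the component $(g\eta)_v$ lies in the chamber of $w_v\rho$. So the $g\eta$ represent each product of chambers exactly once. Since $Z_{F,g\eta}=Z_{F\circ g,\eta}$, the sum in \eqref{block} at $\tau=\xi+it$ equals $Z_{(F_M^\xi)^{\rm sym},\eta}(it)$. In \eqref{asymp}, all homogeneous components are now polynomials, and those of odd degree integrate to zero.
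\end{proof}

\begin{remark}
In \eqref{nodes}, the cones of dimension $n$ have $\lambda=0$. The proof of Proposition \ref{P:upper} thus shows that $[q^{c_M}\widehat Z^{\g}]$ is a finite sum of components of quantum modular forms, with constant coefficients. Suppose that $\g=\mathfrak{sl}_2$, that $M$ is unimodular, and that all nodes are hyperbolic of degree three. Then the $f_v$ decay and have simple poles, so only cones of dimension $r$ with $p=1$ occur. By Proposition \ref{P:set}, the relevant combination of components of the $\boldsymbol\vartheta_C$ does not depend on $z$. We obtain a scalar form of weight $r/2$ on the kernel of a Weil representation. For {\tt H}-graphs this is the weight found in \cite{BMM}.
\end{remark}

\section{The Poincar\'e sphere and the proof of Theorem \ref{T:main}}

Consider a star whose three legs have determinants $2$, $3$, and $5$. In \eqref{nodes}, the space $E_B$ is $\h$ with a rescaled inner product, and $F=F_\Phi$, where
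\[
F_\Psi(x):=\prod_{\alpha\in\Psi^+}f((\alpha,x)),\qquad f(t):=\frac{\mathfrak s(t/2)\,\mathfrak s(t/3)\,\mathfrak s(t/5)}{\mathfrak s(t)}.
\]
The function $f$ is even, and $f(t)\sim e(\mp t/60)$ as $\operatorname{Im}t\to\pm\infty$. So $F$ does not decay. The order of $f$ at $t$ is
\[
o(t)=\#\{p\in\{2,3,5\}:p\mid t\}-1\quad(t\in\Z),\qquad o(t)=0\quad(t\notin\Z).
\]

\subsection{Classification of rigid root systems}
For a root system $\Psi$ and a vector $a$, put
\[
\Psi_a:=\{\alpha\in\Psi:(\alpha,a)\in\Z\},\qquad\nu_\Psi(a):=\rk\Psi_a+\sum_{\alpha\in\Psi^+}o((\alpha,a)).
\]
Let $\rho^\vee_\Psi$ be the half-sum of the positive coroots. The number of positive roots of height $j$ equals the number of exponents that are at least $j$. Hence
\begin{equation}\label{exponents}
\nu_\Psi(\rho^\vee_\Psi)=\sum_{\text{exponents }m}\left(1+\left\lfloor\tfrac m2\right\rfloor+\left\lfloor\tfrac m3\right\rfloor+\left\lfloor\tfrac m5\right\rfloor-m\right).
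\end{equation}
The summand increases by one under $m\mapsto m+30$. One checks that it is non-negative, and that it vanishes exactly for
\[
m\in\{1,2,3,4,5,7,8,9,11,13,14,17,19,23,29\}.
\]
Call $\Psi$ \emph{rigid} if \eqref{exponents} vanishes. The rigid systems are thus the products of
\[
A_n\ (n\le5),\quad B_n,\ C_n\ (n\le7),\quad D_4,\ D_5,\ D_6,\ D_8,\quad E_6,\ E_7,\ E_8,\ F_4,\ G_2.
\]
The condition $\nu=0$ is the dimension count behind Lusztig's regular homomorphisms from the alternating group on five letters \cite{Lu}.

\begin{lemma}\label{L:rigid}
We always have $\nu_\Psi(a)\geq0$. If $\nu_\Psi(a)=0$ and $\rk\Psi_a=\rk\Psi$, then $\Psi_a=\Psi$ and $\Psi$ is rigid.
\end{lemma}

\begin{proof}
Put $H:=\Psi_a$. After projecting, we may regard $a$ as an element of the coweight lattice $P_H^\vee$. Let $N_p(a)$ be the number of $\alpha\in H^+$ with $p\mid(\alpha,a)$. To bound it, we may make $a$ strictly dominant by adding a multiple of $p\rho_H^\vee$. By Weyl's character formula for the dual root system,
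\[
\prod_{\alpha\in H^+}\frac{1-z^{(\alpha,a)}}{1-z^{(\alpha,\rho_H^\vee)}}
\]
is then a polynomial in $z$. Taking $z=e(1/p)$ gives $N_p(a)\geq N_p(\rho_H^\vee)$. So $\nu_\Psi(a)\geq\nu_H(\rho^\vee_H)\geq0$.

Suppose that $\nu_\Psi(a)=0$. Then $H$ is rigid, and $N_p(a)$ is minimal on each irreducible factor of $H$ for $p=2,3,5$. We claim that
\begin{equation}\label{congruence}
a-\rho_H^\vee\in Q_H^\vee+pP_H^\vee\qquad(p=2,3,5).
\end{equation}
This can be checked on each irreducible factor, and there is nothing to prove unless $p$ divides $[P^\vee:Q^\vee]$ for that factor. In the remaining cases, the inner automorphisms of order dividing $p$ with fixed subalgebra of least dimension form a single conjugacy class. In type $A_{m-1}$ with $p\mid m$, they are those whose $p$ eigenspaces on $\C^m$ have equal dimension. For $p=2$, uniqueness is read off from Cartan's list of involutions. For $E_6$ and $p=3$, the class is the one with fixed subalgebra $3A_2$ (see \cite[Chapter X]{He} for both classifications). Hence $a\in W\rho^\vee+pP^\vee$ on that factor, which gives \eqref{congruence}.

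Now let $\rk H=\rk\Psi$. We may assume that $\Psi$ is irreducible, with highest root $\theta=\sum n_j\alpha_j$ and Coxeter number $h$. Suppose that $H\neq\Psi$. The point $a$ is a vertex of an alcove. So, for a suitable choice of simple roots, it is congruent modulo the coweight lattice of $\Psi$ to $\omega_i^\vee/n_i$, where $\omega_i^\vee$ is a fundamental coweight and $n_i>1$. The roots $-\theta$ and $\alpha_j$, $j\neq i$, form a base of $H$.

Let $p$ be a prime factor of $n_i$. In every type we have $p\in\{2,3,5\}$ and $p\mid h$. The homomorphism $P_H^\vee\to\Z/p\Z$, $b\mapsto n_i(\alpha_i,b)$, vanishes on $Q_H^\vee+pP_H^\vee$. It sends $a$ to $1$, and it sends $\rho_H^\vee$ to $n_i-h\equiv0$. This contradicts \eqref{congruence}.
\end{proof}

A subsystem $L\subseteq\Phi$ is \emph{parabolic} if it is the intersection of $\Phi$ with a subspace. We write $\rho_L$ for its Weyl vector.

\begin{lemma}\label{L:levi}
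The largest rank of a rigid parabolic subsystem of $\Phi$ is $d(\g)$. Among those of this rank, the ones with minimal $|\rho_L|$ are all isometric.
\end{lemma}

\begin{proof}
There is nothing to prove if $\Phi$ is rigid. In type $A_n$ we have $L=\prod_{i=1}^kA_{m_i-1}$ with $\sum m_i=n+1$. It has rank $n+1-k$, and it is rigid exactly when all $m_i\leq6$. For fixed $k$, the quantity $|\rho_L|^2=\frac1{12}\sum(m_i^3-m_i)$ is minimal exactly when the $m_i$ differ by at most one.

In type $X_n$ with $X\in\{B,C,D\}$, we have $L=X_{m_0}\times\prod_{i=1}^kA_{m_i-1}$ with $\sum_{i\geq0}m_i=n$, of rank $n-k$. Rigidity means that $m_i\leq6$ for $i\geq1$, and that $m_0\leq7$ in types $B$ and $C$, or $m_0\in\{0,2,3,4,5,6,8\}$ in type $D$. Minimizing $k$ gives $d(\g)$. In standard coordinates,
\[
|\rho_L|^2=\frac1{12}\sum_{i=1}^k(m_i^3-m_i)+\sum_{j=1}^{m_0}(j-\epsilon)^2,
\]
where $\epsilon=\frac12,0,1$ for $X=B,C,D$, respectively. For fixed $m_0$, the minimum again determines the $m_i$ up to order. Raising $m_0$ by one changes this minimum by
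\[
(m_0+1-\epsilon)^2-\tfrac14m(m-1),\qquad m:=\max_{i\geq1}m_i\in\{2,\dots,6\}.
\]
This change increases with $m_0$ and is never zero. Uniqueness follows whenever the admissible $m_0$ form an interval. That can fail only for $D_n$ with $n\geq9$. There $m_0\geq n-6k\geq3$, so the change is always positive.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

\begin{proposition}\label{P:poincare}
Let $d=d(\g)$. Then $F_\Phi\in\cR_d$, and the distribution $D(F_\Phi)$ formed with $d$-frames is non-zero.
\end{proposition}

\begin{proof}
Let $u$ be an $m$-frame spanning a subspace $U$, and put $L:=\Phi\cap U$ and $a:=tu$. Write $F_\Phi=F_LF^L$. For generic $y\perp U$, the factor $F^L$ is holomorphic at $a+y$. The lowest homogeneous term of $F_L$ at $a$ is
\[
R_a(x)=\text{const}\cdot\prod_{\alpha\in L^+}(\alpha,x)^{o((\alpha,a))},
\]
of degree $\nu_L(a)-\rk L_a$. By (R1), (R3), and Lemma \ref{L:rigid}, the residue $\Res_{u,t}(F_\Phi\kappa)$ vanishes unless $\rk L_a=m$ and $\nu_L(a)=0$. In that case $L$ is rigid, $a$ is a coweight of $L$, and
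\begin{equation}\label{factor}
\Res_{u,t}(F_\Phi\kappa)=\Res_{u,t}(F_L\kappa)\,F^L(a+y).
\end{equation}
In particular, there are no $m$-fold residues for $m>d$. Lemma \ref{L:descend} gives $F_\Phi\in\cR_d$.

Now let $m=d$. If \eqref{factor} is non-zero, then $F^L(a+y)$ is a trigonometric polynomial in $y$. For generic $\eta\perp U$, let $\rho_\eta$ be the half-sum of the roots that are positive on $\eta$. Then $\rho_\eta\perp U$ and $|\rho_\eta|^2=|\rho|^2-|\rho_L|^2$. As $\operatorname{Im}y\to\infty$ in the direction $\eta$, we have $F^L(a+y)\sim e(-(\rho_\eta,y)/30)$. So the vertices of the Newton polytope are the points $-\rho_\eta/30$, each with coefficient one, and all other exponents are strictly shorter. By Lemma \ref{L:levi}, the coefficient of the highest possible power of $q$ in $D(F_\Phi)$ is therefore a positive multiple of $D(F_L)$, for one rigid $L$ of rank $d$. It remains to show that $D(F_L)\ne0$ on $U$.

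We first show that $\Pi_aF_L=R_a$ if $a$ is a coweight with $\nu_L(a)=0$. The polar part is then homogeneous of degree $-d$, so it is a combination of fractions with $d$ independent simple poles. The difference $R_a-\Pi_aF_L$ has three properties. It is homogeneous of degree $-d$. Its residues $\Res_{u,0}$ all vanish. Finally, its order along each subspace $X\subseteq U$ is at least $-\operatorname{codim}X$, by Lemma \ref{L:rigid} applied to $L\cap X^\perp$.

A rational function with poles on linear hyperplanes and with these three properties is zero. This is clear for $d=0$. For $d\geq1$, its poles are simple, and its residue along any hyperplane has the same properties in dimension $d-1$. By induction these residues vanish, so the function is a polynomial of negative degree.

Now consider $\sum_{|a|=|\rho_L^\vee|}\Pi_aF_L(-a)$. Only coweights with $\nu_L(a)=0$ contribute. If such an $a$ is orthogonal to a root, then $R_a(-a)=0$, because $o(0)=2$. Every other coweight is conjugate under the Weyl group $W_L$ to $\rho_L^\vee$ plus a dominant coweight, so it has length $|\rho_L^\vee|$ only if it lies in $W_L\rho_L^\vee$. Since $F_L$ is $W_L$-invariant, the sum equals
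\[
|W_L|\,R_{\rho^\vee_L}(-\rho_L^\vee)\neq0.
\]
As $F_L$ is holomorphic at $0$, Lemma \ref{L:flag} with $h=1$ gives $D(F_L)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Part (a) is Proposition \ref{P:set}.

Expanding $\det M$ at a node shows that a common factor of the determinants of two legs at that node divides $\det M$. So these determinants are pairwise coprime. Since they are at least two, a node can fail to be hyperbolic only if it has degree three and carries three legs of determinants $2$, $3$, and $5$. The tree is then a star, and the manifold is the Poincar\'e sphere. In every other case, Theorem \ref{T:det} gives (b).

For the Poincar\'e sphere, \eqref{nodes}, Proposition \ref{P:poincare}, and Lemma \ref{L:D} show that $\widehat Z^{\g}$ lies in $\cT_{d(\g)}$ and has a presentation with non-zero symbol. Theorem \ref{T:general} then gives (c).
\end{proof}

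\end{document}
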